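\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\title[A short proof of acyclicity]{A Short Proof of the Acyclicity of\\ Broussous-Schneider Coefficient Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
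\newcommand{\cW}{\mathcal{W}}
\newcommand{\Jm}{J_{\max}}
\newcommand{\lm}{\lambda_{\max}}
\newcommand{\km}{\kappa_{\max}}
\newcommand{\Bm}{\mathfrak{B}_{\max}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\Cor}{C^{\rm or}}

\begin{document}

\begin{abstract}
We give a short proof of the acyclicity conjecture of Broussous and Schneider, established by Navarro for admissible representations. The map that the conjecture asserts to be injective is identified with the action of a unit in the Hecke algebra of a simple type. The proof, and the resolution it yields, are valid for all smooth representations in the corresponding Bernstein block of $\GL(N)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a non-Archimedean local field, let $N\geq 2$, and put $G=\GL_N(F)$. To a smooth representation $(\pi,\cV)$ in the Bernstein block of a simple type, Broussous and Schneider \cite{BS} attach a simplicial complex $X_\pi$ inside the building of $G$ and an equivariant coefficient system $\cC[\pi]$ on it. The purpose of this note is to give a short proof that
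\[
\Cor_\bullet(X_\pi,\cC[\pi])\longrightarrow\cV
\]
is a resolution of $\cV$.

Resolutions of this kind go back to Schneider and Stuhler \cite{SS93,SS97}, whose coefficients are fixed vectors of congruence subgroups. Broussous and Schneider use instead isotypic spaces supplied by the theory of Bushnell and Kutzko \cite{BK93}. Their approach to exactness extends that of Broussous \cite{Br} for the Iwahori block: take isotypic components for a suitable type $(\Jm,\lm)$, and compare the result with the chain complex of an apartment. The comparison rests on their Conjecture X.4.1, which says that a $\lm$-isotypic chain supported on one $\Jm$-orbit of simplices is determined by the sum of its values. They proved it for discrete series, and Navarro \cite{Na} proved it for all admissible representations. Navarro decomposes the coefficient spaces into irreducible representations, applies Mackey's formula twice, separates the $\beta$-extension from the level zero factor, and computes the remaining intertwining numbers with block matrices.

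Our proof of the conjecture (Theorem \ref{thm:conj}) avoids these steps. Let $e$ be the idempotent of $\lm$. The isotypic chains on the orbit of a simplex $x\sigma$, with $\sigma$ a face of the standard chamber, turn out to be either zero or exactly the chains
\[
T_x[\sigma,v],\qquad v\in e\cV.
\]
Here $[\sigma,v]$ is the chain with the single value $v$ at $\sigma$, and $T_x$ is a unit of the Hecke algebra. The values of such a chain add up to $T_xv$, which determines $v$. Exactness follows (Theorem \ref{thm:res}), and admissibility is never needed.

From \cite{BS} we take only the construction of the coefficient system, and we use no result of \cite{Na}. Our inputs are standard properties of simple types \cite{BK93,BK98}, including the description of their Hecke algebras, and one proposition of Schneider and Zink \cite{SZ}. All of them are recalled in \cite{Na} as well, and they are stated below as (T1)--(T4).

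Several of the ideas have earlier sources. The passage to an apartment is that of \cite{Br} and \cite[\S\,X]{BS}. Invertibility already appears in \cite[\S\,6]{Br}, in a lemma whose proof is due to Dat. Lemma \ref{lem:factor} is a form of the familiar freeness of an affine Hecke algebra over a parahoric subalgebra, which underlies the resolutions of Hecke modules of Opdam and Solleveld \cite{OpS} and of Ollivier and Schneider \cite{OlS}. Our contribution is the observation that this lemma applies directly to the chains on an orbit, whatever the structure of the coefficient spaces. For tame groups, related coefficient systems are studied by Dat and Fintzen \cite{DF} by means of systems of idempotents. No tameness is assumed here.

Notation is fixed in \S\,\ref{sec:not}. In \S\,\ref{sec:types} we prove the lemma on the Hecke algebra, and in \S\,\ref{sec:coef} we recall the coefficient system and find generators for its spaces. The two theorems are proved in \S\,\ref{sec:acyc}.

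\section{Notation}\label{sec:not}

\subsection{} Write $G=\Aut_FV$ and $A=\End_FV$, where $\dim_FV=N$. For a field $E$ with $F\subseteq E\subseteq A$, we have the ring of integers $\fo_E$, its maximal ideal $\fp_E$, the residue field $k_E$, and the group $G_E=\Aut_EV$. A hereditary order $\fA$ has unit group $U(\fA)$ and group of $1$-units $U^1(\fA)$. If $\fB$ is a hereditary $\fo_E$-order in $\End_EV$, then $\fA(\fB)$ is the $\fo_F$-order in $A$ defined by the same lattice chain.

\subsection{} Let $X$ and $X_E$ be the reduced buildings of $G$ and $G_E$. The simplices of $X_E$ correspond to $\fo_E$-lattice chains in $V$, or equivalently to hereditary orders; $\sigma_\fB$ is the simplex of $\fB$. We embed $X_E$ in $X$ as in \cite{BL}, so that a vertex of $X_E$ goes to the barycenter of the facet of $X$ with the same lattice chain. The translates $g\sigma_\fB$, for $g\in G$, are the simplices of a complex $X[E]=\bigcup_g gX_E$. A vertex of $X[E]$ is determined by its lattice chain, and the chain of a simplex is the union of the chains of its vertices.

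\subsection{} Representations are smooth and complex. They form the category $\cR(G)$, and those with central character $\chi$ form $\cR_\chi(G)$. Given a representation $\cW$, a subspace $D$ and a subset $Y\subseteq G$, we write $Y\cdot D$ for the span of the translates $yD$, $y\in Y$.

If $\xi$ is an irreducible representation of a compact open subgroup $H$, then $\cW^\xi$ is the $\xi$-isotypic component. For a compact subgroup $H'\supseteq H$, Frobenius reciprocity gives
\begin{equation}\label{eq:frob}
H'\cdot\cW^\xi=\text{the sum of the images of all $H'$-maps }\Ind_H^{H'}\xi\to\cW .
\end{equation}

Let $\cH(G)$ be the convolution algebra of locally constant, compactly supported functions on $G$. For a compact open set $Y$, let $\cH(Y)$ be the subspace of functions supported in $Y$. Thus $\cH(Y)D=Y\cdot D$.

\section{Results on lattice chains and simple types}\label{sec:types}

The goal of this section is Lemma \ref{lem:factor}, which concerns the Hecke algebra alone.

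\subsection{} Fix a simple type $(J,\lambda)$ in $G$ \cite[(5.5.10)]{BK93}. It comes with a field $E=F[\beta]$, a principal order $\fB_0$ in $B=\End_EV$, of period $m$ say, and a simple character. Put $\fA_0=\fA(\fB_0)$ and $f=\dim_E(V)/m$.

For each hereditary order $\fB$ in $B$ there are groups $J^1(\fB)\subseteq U^1(\fA(\fB))$ and $J(\fB)=U(\fB)J^1(\fB)$, with $J(\fB)/J^1(\fB)=U(\fB)/U^1(\fB)$. The transfer of the simple character to $\fB$ determines a Heisenberg representation $\eta(\fB)$ of $J^1(\fB)$. We have $J=J(\fB_0)$ and $\lambda=\kappa\otimes\rho$. Here $\kappa$ is a $\beta$-extension of $\eta(\fB_0)$, and $\rho=\rho_0^{\otimes m}$ is inflated from $\GL_f(k_E)^m$, with $\rho_0$ irreducible and cuspidal. In level zero, $E=F$, $J^1(\fB)=U^1(\fB)$, and $\eta(\fB)$ and $\kappa$ are trivial.

Choose a maximal order $\Bm\supseteq\fB_0$. We use the following two facts.

\begin{itemize}
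\item[(T1)] \cite[\S\,5.2]{BK93} There are $\beta$-extensions $\kappa(\fB)$ of $\eta(\fB)$, for $\fB_0\subseteq\fB\subseteq\Bm$, such that $\kappa(\fB_0)=\kappa$ and
\[
\Ind_{J(\fB)}^{U(\fB)U^1(\fA(\fB))}\kappa(\fB)\cong\Ind_{U(\fB)J^1(\Bm)}^{U(\fB)U^1(\fA(\fB))}\km,\qquad\text{where }\km=\kappa(\Bm).
\]
\item[(T2)] \cite[\S\,8.4]{BK93}, \cite[\S\,4]{BK98} The representations $\cW$ with $\cW=G\cdot\cW^\lambda$ form a Bernstein block $\cR_{(J,\lambda)}(G)$. In particular this category is closed under subquotients.
\end{itemize}

Set
\[
\Jm=U(\fB_0)J^1(\Bm)\subseteq U(\fA_0),\qquad \lm=\km\otimes\rho .
\]
Let $e\in\cH(\Jm)$ be the idempotent of the irreducible representation $\lm$, so that $e\cW=\cW^{\lm}$. By (T1), $\lambda$ and $\lm$ induce the same representation of $U(\fB_0)U^1(\fA_0)$. It follows from \eqref{eq:frob} that $\cW$ lies in $\cR_{(J,\lambda)}(G)$ if and only if $\cW=G\cdot e\cW$.

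\subsection{} Let $L\subseteq B$ be an unramified extension of $E$ of degree $f$ such that $L^\times$ normalizes $\fB_0$. Put $C=\End_LV$, $\fC_{\min}=C\cap\fB_0$ and $\fC_{\max}=C\cap\Bm$. The lattice chain $(\Lambda_k)_{k\in\mathbb{Z}}$ of $\fB_0$ consists of $\fo_L$-lattices, and each $\Lambda_k/\Lambda_{k+1}$ is a line over $k_L$. Fix a uniformizer $\pi_E$ of $E$, and choose vectors
\[
v_k\in\Lambda_k\smallsetminus\Lambda_{k+1}\quad(k\in\mathbb{Z})\qquad\text{with}\qquad v_{k+m}=\pi_Ev_k .
\]
Then $v_0,\dots,v_{m-1}$ is an $L$-basis of $V$. Call a lattice \emph{split} if it has the form $\bigoplus_{i=0}^{m-1}\fp_L^{a_i}v_i$. A split lattice is generated over $\fo_L$ by the $v_k$ that it contains, and the intersection of two split lattices is split. Each $\Lambda_k$ is split, and contains $v_j$ exactly when $j\geq k$.

The chains of split lattices form an apartment $\cA$ of $X_L$. Let $\tW\subseteq G_L$ be the group of monomial matrices whose nonzero entries are powers of $\pi_E$. It permutes the split lattices, and we have the Iwahori-Bruhat decomposition $G_L=U(\fC_{\min})\tW U(\fC_{\min})$.

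The next lemma plays the role of \cite[Lemma X.4.4]{BS}, which is due to Stevens.

\begin{lem}\label{lem:split}
Let $u\in U(\fA_0)$. If $\Lambda$ and $u\Lambda$ are both split, then $u\Lambda=\Lambda$.
\end{lem}

\begin{proof}
For a split lattice $\Lambda$ we have
\[
v_k\in\Lambda\iff\Lambda\cap\Lambda_k\neq\Lambda\cap\Lambda_{k+1}.
\]
Indeed, the direct implication is clear. If $v_k\notin\Lambda$, then the split lattice $\Lambda\cap\Lambda_k$ is generated by vectors $v_j$ with $j>k$, so it lies in $\Lambda_{k+1}$. Since $u$ fixes every $\Lambda_k$, the condition on the right holds for $\Lambda$ if and only if it holds for $u\Lambda$. So the two lattices contain the same $v_k$.
\end{proof}

\subsection{} We need one more fact from \cite{BK93}.

\begin{itemize}
\item[(T3)] The algebra $e\cH(G)e$ is the direct sum of the subspaces $e\cH(\Jm w\Jm)e$, for $w\in\tW$. Each of them has dimension $(\dim\lm)^2$ and contains a unit $T_w$ of $e\cH(G)e$.
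\end{itemize}

This is the usual description of the Hecke algebra of a simple type, written with idempotents. By \cite[(5.5.11), (5.5.13), (5.6.6)]{BK93}, the algebra $\cH(G,\lm)$ is isomorphic to the Iwahori-Hecke algebra of $G_L$, and the standard basis element indexed by $w$ corresponds to a function with support $\Jm w\Jm$. The standard basis elements are invertible, being products of an element of length zero and of generators satisfying $(T+1)(T-|k_L|)=0$. Finally, by \cite[(4.2.4)]{BK93}, $e\cH(G)e$ is the tensor product of $\cH(G,\lm)$ with the matrix algebra of size $\dim\lm$, compatibly with supports.

In particular, if $Y\subseteq G$ is compact and $Y=\Jm Y\Jm$, then
\begin{equation}\label{eq:dim}
\dim e\cH(Y)e=(\dim\lm)^2\,|Y\cap\tW| .
\end{equation}

\subsection{A factorization lemma} Let $\fC$ be an order with $\fC_{\min}\subseteq\fC\subseteq\fC_{\max}$, and put $K=U(\fA(\fC))$. This is the group of elements of $G$ fixing each lattice in the chain of $\fC$. These lattices are among the $\Lambda_k$, so $U(\fC_{\min})\subseteq\Jm\subseteq K$ and
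\begin{equation}\label{eq:bruhat}
\Jm G_LK=\Jm\tW K .
\end{equation}

\begin{lem}\label{lem:factor}
If $x\notin\Jm\tW K$, then $e\cH(\Jm xK)e=0$. If $x\in\tW$, then
\[
e\cH(\Jm xK)e=T_x\,e\cH(K)e .
\]
\end{lem}

\begin{proof}
In the first case $\Jm xK$ does not meet $\tW$, and \eqref{eq:dim} applies.

Let $x\in\tW$. We claim that $\Jm xK\cap\tW=x(K\cap\tW)$. The inclusion $\supseteq$ is clear. Conversely, let $w=jxk\in\tW$ with $j\in\Jm$ and $k\in K$. For $\Lambda$ in the chain of $\fC$, the lattices $x\Lambda$ and $j(x\Lambda)=w\Lambda$ are both split. They are equal by Lemma \ref{lem:split}, so $x^{-1}w\in K$, proving the claim.

By \eqref{eq:dim}, the spaces $e\cH(K)e$ and $e\cH(\Jm xK)e$ therefore have the same finite dimension. Left multiplication by $T_x$ maps the first into the second, as one sees from the supports. It is injective because $T_x$ is a unit, so it is onto.
\end{proof}

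\section{Broussous-Schneider coefficient systems}\label{sec:coef}

From now on $\cV$ is any representation in $\cR_{(J,\lambda)}(G)$, admissible or not.

\subsection{} For a hereditary order $\fB$ in $B$, with $\fA=\fA(\fB)$, the representation $\eta(\fA)=\Ind_{J^1(\fB)}^{U^1(\fA)}\eta(\fB)$ is irreducible. Broussous and Schneider put
\[
\cV[h\sigma_\fB]=hU(\fA)\cdot\cV^{\eta(\fA)},\qquad h\in G .
\]
They show that this space depends only on the simplex $h\sigma_\fB$ of $X[E]$, and that $\cV[\tau]\subseteq\cV[\sigma]$ when $\sigma$ is a face of $\tau$. These spaces and inclusions form a $G$-equivariant coefficient system $\cC$.

Since $L/E$ is unramified, $X[L]$ is a subcomplex of $X[E]$, of dimension $d=m-1$. The pair $(X_\pi,\cC[\pi])$ of the introduction is $X[L]$ with the restriction of $\cC$.

We call a simplex \emph{standard} if it is $\sigma_\fC$ with $\fC_{\min}\subseteq\fC\subseteq\fC_{\max}$. Every simplex of $X_L$ is a $G_L$-translate of a standard one, so every simplex of $X[L]$ is a $G$-translate of a standard one.

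\subsection{} The finite group $\mathbb{G}=J(\Bm)/J^1(\Bm)\cong\GL_{mf}(k_E)$ acts on
\[
M=\Hom_{J^1(\Bm)}(\km,\cV)
\]
by $g\varphi=\pi(g)\circ\varphi\circ\km(g)^{-1}$. Evaluation identifies $\km\otimes M$ with $\cV^{\eta(\Bm)}$ as a representation of $J(\Bm)$. The image of $U(\fB_0)$ in $\mathbb{G}$ is a parabolic subgroup $\mathbb{P}_0$, with Levi quotient $\GL_f(k_E)^m$. Our last input is the following.

\begin{itemize}
\item[(T4)] \cite[\S\,5, Proposition 3]{SZ} Every irreducible constituent of $M$ has cuspidal support $(\GL_f(k_E)^m,\rho)$.
\end{itemize}

Only the case of irreducible $\cV$ needs to be quoted. Indeed, a copy of $\km\otimes\xi$ in $\cV$, with $\xi$ irreducible, survives in an irreducible quotient of the subrepresentation it generates. That quotient lies in the block by (T2).

We deduce that $e\cV$ generates the coefficient spaces. The argument is the one of \cite[\S\,3]{Br}; see also \cite[\S\,IX]{BS}.

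\begin{prop}\label{prop:gen}
If $\sigma_\fC$ is standard and $\fA=\fA(\fC)$, then $\cV[\sigma_\fC]=U(\fA)\cdot e\cV$.
\end{prop}

\begin{proof}
Put $\fB=B\cap\fA$, and let $\eta'$ be the restriction of $\km$ to $U^1(\fB)J^1(\Bm)$. Restricting the isomorphism in (T1) to $U^1(\fA)$ shows that $\eta'$ induces $\eta(\fA)$. Hence $\cV[\sigma_\fC]=U(\fA)\cdot\cV^{\eta'}$ by \eqref{eq:frob}.

The images of $U(\fB)$ and $U^1(\fB)$ in $\mathbb{G}$ are a parabolic subgroup $\mathbb{P}\supseteq\mathbb{P}_0$ and its unipotent radical $\mathbb{U}$. Let $M^\rho\subseteq M^{\mathbb{U}}$ be the $\rho$-isotypic component of $M$ under $\mathbb{P}_0$. Then
\[
\cV^{\eta'}=\km\otimes M^{\mathbb{U}},\qquad e\cV=\km\otimes M^\rho ,
\]
so it is enough to show that $M^{\mathbb{U}}=\mathbb{P}\cdot M^\rho$.

Fix a Borel subgroup inside $\mathbb{P}_0$, and let $\xi$ be an irreducible $\mathbb{P}$-submodule of $M^{\mathbb{U}}$. By Harish-Chandra theory for $\mathbb{P}/\mathbb{U}$, there is a parabolic subgroup $\mathbb{P}'\subseteq\mathbb{P}$, containing the Borel subgroup, such that $\xi$ contains the inflation to $\mathbb{P}'$ of an irreducible cuspidal representation $\rho'$ of its Levi quotient. By (T4) and the uniqueness of cuspidal support in $\mathbb{G}$, the tensor factors of $\rho'$ are those of $\rho$ up to order. As these all equal $\rho_0$, we get $\mathbb{P}'=\mathbb{P}_0$ and $\rho'\cong\rho$. Thus $\xi\cap M^\rho\neq0$, and $\xi\subseteq\mathbb{P}\cdot M^\rho$. Since $M^{\mathbb{U}}$ is the sum of such $\xi$, the proposition follows.
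\end{proof}

\section{Acyclicity}\label{sec:acyc}

\subsection{} Let $X[L]_q$ be the set of $q$-simplices of $X[L]$. The space of unoriented $q$-chains is
\[
C_q(X[L],\cC)=\bigoplus_{\tau\in X[L]_q}\cV[\tau].
\]
We write $[\tau,v]$ for the vector $v$ placed in the summand of $\tau$. The group $G$ acts smoothly by $g[\tau,v]=[g\tau,gv]$, and the summation map
\[
S\colon C_q(X[L],\cC)\longrightarrow\cV,\qquad[\tau,v]\longmapsto v,
\]
is $G$-equivariant.

The space $\Cor_q(X[L],\cC)$ of oriented chains is spanned in the same way by symbols $[\tau,v]$, where now $\tau=\langle s_0,\dots,s_q\rangle$ is oriented, and reversing the orientation changes the sign of the symbol. The maps
\[
\partial[\langle s_0,\dots,s_q\rangle,v]=\sum_{i=0}^q(-1)^i[\langle s_0,\dots,\widehat{s_i},\dots,s_q\rangle,v],\qquad\epsilon[\langle s_0\rangle,v]=v
\]
define a complex of representations of $G$:
\begin{equation}\label{eq:complex}
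0\longrightarrow\Cor_d(X[L],\cC)\xrightarrow{\ \partial\ }\cdots\xrightarrow{\ \partial\ }\Cor_0(X[L],\cC)\xrightarrow{\ \epsilon\ }\cV\longrightarrow0 .
\end{equation}

\subsection{} For a $\Jm$-orbit $\Sigma$ in $X[L]_q$, let $C_q(\Sigma,\cC)$ be the $\Jm$-module of unoriented chains supported on $\Sigma$. Let $S_\Sigma$ be the restriction of $S$ to it, and put $K_\Sigma=\ker S_\Sigma$. The following is Conjecture X.4.1 of \cite{BS}, proved in \cite{Na} for admissible $\cV$.

\begin{thm}[Broussous-Schneider's Conjecture]\label{thm:conj}
Let $0\leq q\leq d$ and $\Sigma=\Jm x\sigma_\fC$, where $x\in G$ and $\sigma_\fC$ is a standard $q$-simplex. Put $\fA=\fA(\fC)$.
\begin{itemize}
\item[(i)] If $x\notin\Jm G_LU(\fA)$, then $C_q(\Sigma,\cC)^{\lm}=0$.
\item[(ii)] If $x\in\Jm G_LU(\fA)$, then $S_\Sigma$ restricts to an isomorphism of $\Jm$-modules $C_q(\Sigma,\cC)^{\lm}\to\cV^{\lm}$.
\end{itemize}
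In particular $K_\Sigma^{\lm}=0$, and $\Hom_{\Jm}(\lm,C_q(\Sigma,\cC))$ is zero in case {\rm(i)} and isomorphic to $\Hom_{\Jm}(\lm,\cV)$ in case {\rm(ii)}.
\end{thm}

\begin{proof}
Write $\sigma=\sigma_\fC$ and $K=U(\fA)$, and let $D$ be the space of chains $[\sigma,v]$ with $v\in e\cV$. Since $K$ fixes $\sigma$, the map $v\mapsto[\sigma,v]$ on $\cV[\sigma]$ commutes with $\cH(K)$. Hence $eD=D$ and $e\cH(K)eD=D$. By Proposition \ref{prop:gen}, $K\cdot D$ is the space of all chains supported on $\sigma$. So $C_q(\Sigma,\cC)=\Jm xK\cdot D$, and
\[
eC_q(\Sigma,\cC)=e\cH(\Jm xK)e\,D .
\]
In case (i) this is zero, by \eqref{eq:bruhat} and Lemma \ref{lem:factor}.

In case (ii), \eqref{eq:bruhat} allows us to take $x\in\tW$ without changing $\Sigma$. Lemma \ref{lem:factor} then gives
\[
eC_q(\Sigma,\cC)=T_x\,e\cH(K)e\,D=T_xD .
\]
Thus the first of the two maps
\[
e\cV\longrightarrow eC_q(\Sigma,\cC)\xrightarrow{\ S_\Sigma\ }e\cV,\qquad v\longmapsto T_x[\sigma,v]\longmapsto T_xv,
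\]
is surjective. The formula for the second holds because $S$ commutes with $\cH(G)$. The composite is bijective, since $T_x$ is a unit of $e\cH(G)e$. Hence both maps are bijective.
\end{proof}

\subsection{} That the conjecture implies exactness is \cite[Theorem X.5.2]{BS}. We include the deduction, which is now brief.

\begin{thm}\label{thm:res}
For every simple type $(J,\lambda)$ and every $\cV\in\cR_{(J,\lambda)}(G)$, the complex \eqref{eq:complex} is a resolution of $\cV$ in $\cR_{(J,\lambda)}(G)$. When $\cV$ has central character $\chi$, it is a projective resolution in $\cR_\chi(G)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:gen}, $\Cor_q(X[L],\cC)$ is generated by the chains $[\sigma,v]$ with $\sigma$ an oriented standard simplex and $v\in e\cV$. These are fixed by $e$, so the complex lies in $\cR_{(J,\lambda)}(G)$. By (T2), so does its homology. As $\cW\mapsto e\cW$ is exact and kills no nonzero object of the block, it suffices to prove exactness after applying $e$.

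An element of a compact subgroup that preserves a lattice chain fixes each of its lattices, because it preserves volumes. So an element of $\Jm$ that stabilizes a simplex fixes its vertices, and every orbit $\Sigma$ can be oriented $\Jm$-invariantly. This identifies $\Cor_q(X[L],\cC)$ with $\bigoplus_\Sigma C_q(\Sigma,\cC)$ as a $\Jm$-module.

An orbit that meets $\cA$ can be written with $x\in G_L$, so Theorem \ref{thm:conj}(ii) applies to it. An orbit that does not meet $\cA$ falls under Theorem \ref{thm:conj}(i), by \eqref{eq:bruhat}. Therefore
\[
e\Cor_\bullet(X[L],\cC)=e\Cor_\bullet(\Jm\cA,\cC),
\]
where $\Jm\cA$ is the union of the subcomplexes $j\cA$, $j\in\Jm$.

By Lemma \ref{lem:split}, the $\Jm$-orbit of a vertex of $\cA$ contains no other vertex of $\cA$. Hence there is a simplicial retraction $r\colon\Jm\cA\to\cA$ with $r(j\tau)=\tau$ for $j\in\Jm$ and $\tau$ in $\cA$. It defines a map of augmented complexes
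\[
r_*\colon\Cor_\bullet(\Jm\cA,\cC)\longrightarrow\Cor_\bullet(\cA,\cV),\qquad[\tau,v]\longmapsto[r\tau,v],
\]
where the target has constant coefficients. On the summand of the orbit $\Sigma=\Jm\tau$, with $\tau$ in $\cA$, this map is $\omega\mapsto[\tau,S_\Sigma\omega]$. By Theorem \ref{thm:conj}(ii), it restricts to an isomorphism
\[
e\Cor_\bullet(X[L],\cC)\xrightarrow{\ \sim\ }\Cor_\bullet(\cA,e\cV)
\]
compatible with the augmentations to $e\cV$. The apartment $\cA$ is contractible, so the augmented complex on the right is exact. This proves the first assertion.

Finally, $\Cor_q(X[L],\cC)$ is a direct sum of representations compactly induced from stabilizers $G_\sigma$ of simplices. These groups are open, contain the center, and are compact modulo the center. Representations of $G_\sigma$ on which the center of $G$ acts by $\chi$ are therefore semisimple. If $\cV$ has central character $\chi$, Frobenius reciprocity now shows that each summand is projective in $\cR_\chi(G)$.
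\end{proof}

\end{document}
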